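# Sharp bounds for regularized determinants of all orders in semiclassical scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet and Bruneau factorized the regularized determinant of order $p$ of a long range perturbation of $-h^2\Delta$ as $e^{\varphi_p}$ times a product over resonances. They proved $\partial_z\varphi_p=O(h^{-d})$ for $p\le2$. For $p\ge3$ their general bound is exponentially large, even on the real axis. We prove for every $p$ that $\partial_z\varphi_p=O(h^{-d})$ in every logarithmic neighbourhood of the real axis. This gives a Breit–Wigner formula and a local trace formula for every decay rate. We also find the optimal exponential rate in the lower half-plane: it is the largest perimeter of a closed polygon with $p-1$ vertices in a convex set outside which the perturbation is analytic.

## 1. Introduction

### 1.1. Setting

Let $H_0=-h^2\Delta$ on $L^2(\mathbb R^d)$, $d\ge1$, and let
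$$V=\sum_{|\alpha|\le2}v_\alpha(x,h)(hD)^\alpha$$
belong to the class $\mathcal V_\rho$, $\rho>0$, of [BB]. This means the following.

- $V$ is symmetric, its second order coefficients do not depend on $h$, and $H_0+V$ is uniformly elliptic.
- The $v_\alpha(\cdot,h)$ are bounded in $C^\infty(\mathbb R^d)$ uniformly in $h$.
- They extend holomorphically, with $|v_\alpha|\le C\langle x\rangle^{-\rho}$, to
$$\Sigma=\{t\omega:\ \omega\in\mathbb C^d,\ \operatorname{dist}(\omega,\mathbb S^{d-1})<\epsilon_0,\ |t|>T_0,\ 0\le\arg t\le\theta_0\}.$$

We take $0<\theta_0\le\pi/2$. This suffices to reach the whole lower half-plane, and we make no claim about $\arg z\le-\pi$.

For an integer $p>d/\rho$, Koplienko's spectral shift function $\xi_p$ and the regularized determinant $D_p$ are defined by
$$\langle\xi_p',f\rangle=\operatorname{tr}\Big(f(H_0+V)-\sum_{j<p}\frac1{j!}\partial_\varepsilon^jf(H_0+\varepsilon V)|_{\varepsilon=0}\Big),$$
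$$D_p(z,h)=\exp\big(-\partial_s\langle\xi_p',(\cdot-z)^{-s}\rangle|_{s=0}\big),\qquad\operatorname{Im}z>0,$$
using analytic continuation in $s$; see [K, B]. For potentials, $D_p$ equals the Fredholm determinant $\det_p(1+V(H_0-z)^{-1})$ when the latter is defined.

Let $\Omega\Subset\{z\ne0:-2\theta_0<\arg z<\pi\}$ be open and simply connected, and assume that $\Omega\cap(0,\infty)$ is a nonempty interval. The set $\operatorname{Res}(\Omega)$ of resonances of $H_0+V$ in $\Omega$, counted with multiplicity, has $O(h^{-d})$ elements. By [BB, Theorem 1.3], for small $h$ the determinant continues to $\Omega$ and
$$D_p(z,h)=e^{\varphi_p(z,h)}\prod_{w\in\operatorname{Res}(\Omega)}(z-w),\tag{1}$$
with $\varphi_p$ holomorphic. The quantitative content of (1) lies in the size of $\partial_z\varphi_p$.

### 1.2. Previously known results

1. For $p=1$, $\partial_z\varphi_1=O(h^{-d})$ locally in $\Omega$. This is essentially due to Sjöstrand [S] and Bruneau–Petkov [BP].
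2. The same bound holds for $p=2$, and for all $p$ if $V$ is globally dilation analytic [BB, Theorems 1.5 and 7.3].
3. For general $V$ and $p\ge3$, [BB, Theorem 1.7] bounds $\partial_z\varphi_p$ in terms of a distorted free resolvent. For $d\ge3$ and $\theta_0<\pi/2$ this gives $O(e^{C/h})$ with an unspecified $C$ [BB, Proposition 4.7]. No better bound is given on the real axis.
4. For $d=1$, $p=3$ and real $0\ne V\in C_c^\infty$, exponential growth does occur somewhere in a lower half-annulus, along a sequence $h\to0$ [BB, Theorem 1.6].

Later related work treats Breit–Wigner formulae without analyticity in the trace class case [BMR], eigenphases near shape resonances [NP], and the growth of scattering determinants along logarithmic curves [C]. To my knowledge, items 3 and 4 have remained the best general results for $p\ge3$.

### 1.3. New results

For a compact set $K\subset\mathbb R^d$, put
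$$\ell(x_1,\dots,x_j)=\sum_{i=1}^j|x_i-x_{i+1}|\quad(x_{j+1}=x_1),\qquad L_j(K)=\max_{K^j}\ell,\qquad L_0(K)=0.$$
Then $L_j(K)$ is nondecreasing in $j$, and $L_j(K)\le j\operatorname{diam}K$ with equality for even $j$. Replacing $K$ by its convex hull does not change $L_j(K)$.

Let $K$ be nonempty, compact and convex, with nearest point projection $\Pi$, and set
$$\Gamma_K=\{\Pi(x)+s(x-\Pi(x)):\ x\in\mathbb R^d\setminus K,\ s\ne0,\ 0\le\arg s<\theta_0\}.$$
We say that $V$ is *analytic outside $K$* if its coefficients extend from $\Sigma\cup(\mathbb R^d\setminus K)$ to holomorphic functions on a fixed open set $\mathcal U\supset\Sigma\cup\Gamma_K$, locally bounded uniformly in $h$.

This is not an extra hypothesis. Every $V\in\mathcal V_\rho$ is analytic outside $K=\overline B(0,T_0)$, because then $\Gamma_K\subset\Sigma$. If the coefficients are supported in a fixed compact set, its convex hull is also an admissible $K$.

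Write $y(z)=\max(0,-\operatorname{Im}\sqrt z)$.

**Theorem 1.** *Let $V\in\mathcal V_\rho$ be analytic outside $K$, let $p>d/\rho$, and put $L=L_{p-1}(K)$. Then $\partial_z\varphi_p=a+b$, where $a,b$ are holomorphic in $\Omega$ and satisfy, for all $N,\delta>0$ and locally uniformly in $\Omega$,*
$$|a(z,h)|\le Ch^{-d},\qquad|b(z,h)|\le C_{N,\delta}\,h^N\,e^{(L+\delta)y(z)/h}.\tag{2}$$
*If the coefficients are locally Gevrey of order $\gamma\ge1$, uniformly in $h$, then $h^N$ can be replaced by $\exp(-ch^{-1/\gamma})$, with $c>0$ depending on $\delta$ and the compact subset of $\Omega$. For $p\le2$ one can take $b=0$.*

**Corollary 2.** *Let $V\in\mathcal V_\rho$ and $p>d/\rho$.*

*(a) For every compact $W\subset\Omega$ and every $C_0$, we have $\partial_z\varphi_p=O(h^{-d})$ on $W\cap\{\operatorname{Im}z\ge-C_0h\log(1/h)\}$. In the Gevrey case this holds on $W\cap\{\operatorname{Im}z\ge-ch^{1-1/\gamma}\}$ for some $c>0$.*

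*(b) (Breit–Wigner formula.) On compact subsets of $\Omega\cap\mathbb R$,*
$$\xi_p'(E,h)=\sum_{w\in\operatorname{Res}(\Omega)\cap\mathbb R}\delta(E-w)+\sum_{w\in\operatorname{Res}(\Omega)\setminus\mathbb R}\frac{|\operatorname{Im}w|}{\pi|E-w|^2}+O(h^{-d}).$$
*Every $E$-derivative of the remainder is also $O(h^{-d})$.*

*(c) (Local trace formula.) Let $\Omega$ be symmetric about $\mathbb R$ and let $\chi\in C_c^\infty(\Omega)$. Uniformly for $f$ holomorphic in $\Omega$,*
$$\Big|\langle\xi_p',\chi f\rangle-\sum_{w\in\operatorname{Res}(\Omega)}\chi(w)f(w)\Big|\le Ch^{-d}\sup_{\operatorname{supp}\bar\partial\chi\,\cap\{\operatorname{Im}z\le0\}}|f|+C_Nh^N\|\chi f\|_{L^1(\mathbb R)}.$$

For the lower bounds, let $V\ge0$ be a nonzero potential in $C_c^\infty(\mathbb R^d)$, independent of $h$, and take $\theta_0=\pi/2$. Fix a compact interval $I\subset(0,\infty)$ of positive length and a number $y_0>0$. Assume that $\Omega$ contains $(t-iy)^2$ for all $t\in I$ and $0\le y\le y_0$. Put
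$$\mathcal M(y,h)=\max_{t\in I}|\partial_z\varphi_p((t-iy)^2,h)|,\qquad m_V(h)=\min_{x'\in\operatorname{supp}V}\int V(x)e^{-|x-x'|/h}dx.$$

**Theorem 3.** *Let $d\ge1$, $p\ge3$ and $L=L_{p-1}(\operatorname{supp}V)$. There is $C$ such that, for all small $h$ and all $y\in[0,y_0]$,*
$$\mathcal M(y,h)\ge\big(h\,m_V(h)\big)^Ce^{Ly/h}-Ch^{-d}.\tag{3}$$

**Corollary 4.** *Let $d\ge1$ and $p\ge3$.*

*(a) For every such $V$ and every $y\in(0,y_0]$,*
$$\lim_{h\to0}h\log\mathcal M(y,h)=L_{p-1}(\operatorname{supp}V)\,y.$$
*In particular, the constant $L_{p-1}(K)$ in Theorem 1 is optimal for every $K$ with nonempty interior.*

*(b) If $y_h\le y_0$ and $y_h/(h\log(1/h))\to\infty$, there is such a $V$ for which $\mathcal M(y_h,h)$ is not bounded by any power of $1/h$.*

*(c) For every $\gamma>1$ there are such a $V$ of Gevrey order $\gamma$ and a constant $C_0$ with $\mathcal M(C_0h^{1-1/\gamma},h)\ge\exp(h^{-1/\gamma})$ for small $h$.*

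Thus the widths of both regions in Corollary 2(a) are also of optimal order.

### 1.4. Method

We use one complex contour for $H_0+V$ and another for the Born terms subtracted in the definition of $D_p$. This device appears in [BB, §7], where the second contour is a global dilation. Here it leaves $\mathbb R^d$ immediately outside $K$. The operator $H_0+V$ need not be elliptic on that contour, but only $H_0$ is inverted there.

The second contour gives the exponential rate up to a factor $e^{\eta/h}$. A Fourier computation isolates a part of the Born terms which is $O(h^\infty)$ above the real axis. The maximum principle then combines the two estimates.

Scaling outside a convex set goes back to Sjöstrand–Zworski [SZ]. Explicit kernels of scaled free resolvents appear in [BB, Proposition 4.7] and [DZ, §4.5]. Simplex representations of Born traces are classical; see [Sm] for the wave trace, where closed polygons also occur. The last step is in the spirit of Tang–Zworski [TZ].

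## 2. Preliminaries

Throughout, $h$ is small and
$$k=pd+2,\qquad\lambda=\sqrt z,\qquad R=(H_0-z)^{-1},\qquad\Omega^+=\Omega\cap\{\operatorname{Im}z>0\}.$$
We write $O_{\rm hol}(h^{-d})$ for a function holomorphic in $\Omega$ which is $O(h^{-d})$ on compact subsets.

**Normalizations.** Enlarging $\Omega$ changes $\partial_z\varphi_p$ by $O(h^{-d})$ terms $(z-w)^{-1}$ with $w\notin\Omega$, hence by $O_{\rm hol}(h^{-d})$. In proving Theorem 1 we may therefore assume that $\Omega$ is an annular sector, with radii $E_1<E_2$. Fix $0<\theta<\theta_0$ with $\Omega\Subset\{-2\theta<\arg z<\pi\}$.

A translation preserves $D_p$, and preserves the hypotheses after a change of $T_0$ and $\epsilon_0$. So we may assume $0\in K$.

**Spaces.** Let $H^{m,m'}=\langle x\rangle^{-m'}\langle hD\rangle^{-m}L^2$. Call an operator *regularizing* if it is bounded, uniformly in $h$, between any two of these spaces. We use two standard facts.

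**(S1)** For $m,m'>d$, the embedding $H^{m,m'}\to L^2$ has trace norm $O(h^{-d})$.

**(S2)** Let $A$ be a uniformly elliptic second order semiclassical differential operator with coefficients bounded in $C_b^\infty$, plus possibly a regularizing operator. If $A:H^{2,0}\to L^2$ is invertible, then $A^{-1}:H^{m,m'}\to H^{m+2,m'}$ for $m,m'\ge0$. Its norm is bounded by a polynomial in $\|A^{-1}\|_{L^2\to H^{2,0}}$.

These are [BB, Lemma 3.4 and Proposition 3.1]. The proof of (S2) consists of commuting repeatedly with $\langle x\rangle^t$, $0<t\le1$, and applying elliptic regularity, so a regularizing term does not affect it.

**Approximation.** Let $S^{-\rho}$ be the space of functions with $|\partial^\beta v|\le C_\beta\langle x\rangle^{-\rho-|\beta|}$. By Cauchy's estimates, the $v_\alpha$ are bounded in $S^{-\rho}$. Fix $\rho'\in(d/p,\rho)$. As in [BB], put
$$V_n=\chi_nV\chi_n,\qquad\chi_n(x)=\exp\Big(1-\sqrt{1+x\cdot x/n^2}\Big),$$
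where the dot product is bilinear on $\mathbb C^d$.

Since $\theta<\pi/2$, the square root has real part at least $c\langle x/n\rangle$ on a conic neighbourhood of $e^{i[0,\theta]}\mathbb R^d$. For large $n$ this remains true at bounded distance from that cone. Hence $(V_n)$ is a bounded family in $\mathcal V_\rho$, with angle $\theta$ and a smaller $\epsilon_0$, and each $V_n$ decays exponentially.

For a map $\kappa:\mathbb R^d\to\mathbb C^d$ with invertible Jacobian, the *distortion* of $\sum a_\alpha(x)(hD)^\alpha$ is
$$\sum a_\alpha(\kappa(x))\big({}^t\kappa'(x)^{-1}hD\big)^\alpha.$$
On $\mathbb R^d$, and after each distortion used below, the coefficients of $V_n$ for large $n$ are Schwartz functions. They are bounded in $S^{-\rho}$ uniformly in $n$ and $h$, and they converge in $S^{-\rho'}$ to those of $V$. Indeed, $\chi_n\circ\kappa$ is bounded in $S^0$ and tends to $1$ in $C^\infty_{\rm loc}$.

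**Quoted results.** Let $\sharp$ denote distortion by $e^{i\theta\phi(|x|)}x$. Here $\phi$ is nondecreasing, vanishes on a large interval $[0,T_1]$, equals $1$ near infinity, and $\sup t\phi'(t)$ is small. One such $\phi$ serves for $0$, $V$ and all $V_n$, and makes the distorted Hamiltonians uniformly elliptic [BB, Proposition 4.2]. Put $H_1=H_0+V$. For $z\in\Omega^+$, the operators $H_0^\sharp-z$, $H_1^\sharp-z$ and $H_0^\sharp+V_n^\sharp-z$ are invertible [BB, §4.1].

**(Q1)** [BB, §2, Propositions 2.1 and 3.3, §5.1]. In $\Omega^+$,
$$\begin{aligned}-\partial_z^k\log D_p&=\operatorname{tr}\partial_z^{k-1}\Big[(H_1-z)^{-1}-\sum_{j=0}^{p-1}(-1)^jR(VR)^j\Big]\\&=(-1)^p\operatorname{tr}\partial_z^{k-1}\big[(H_1-z)^{-1}(VR)^p\big].\end{aligned}\tag{4}$$
This holds for every integer $k>d/2$. Moreover, $\partial_z^l\log D_p(z_0,h)=O(h^{-d})$ for fixed $l\ge1$ and $z_0\in\Omega^+$. With the bound on the number of resonances, this gives
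$$\partial_z^l\varphi_p(z_0,h)=O(h^{-d}).\tag{5}$$

**(Q2)** [S]; [BB, Proposition 4.8]. In $\Omega^+$,
$$\operatorname{tr}\partial_z^{k-1}\big[(H_0+V_n-z)^{-1}-R\big]=\operatorname{tr}\partial_z^{k-1}\big[(H_0^\sharp+V_n^\sharp-z)^{-1}-(H_0^\sharp-z)^{-1}\big].$$

**(Q3)** [S]; [BB, §4.3, Propositions 4.11, 4.13 and 4.14]. For $i=0,1$ there is a regularizing finite rank operator $F_i$ such that $(H_i^\sharp+F_i-z)^{-1}:L^2\to H^{2,0}$ is $O(1)$ for $z\in\Omega$, and
$$\operatorname{tr}\big[(H_i^\sharp-z)^{-1}-(H_i^\sharp+F_i-z)^{-1}\big]=\sum_w\frac1{w-z}+O_{\rm hol}(h^{-d}).$$
The sum is over $\operatorname{Res}(\Omega)$ if $i=1$, and is empty if $i=0$.

**Born traces.** For a second order operator $A$ with Schwartz coefficients, define
$$t_j(A;z)=\operatorname{tr}\partial_z^k(AR)^j=j\operatorname{tr}\partial_z^{k-1}\big[R(AR)^j\big],\qquad z\notin[0,\infty).\tag{6}$$
The traces exist by (S1). The second equality follows from $\partial_z(AR)^j=\sum_{i=1}^j(AR)^iR(AR)^{j-i}$, Leibniz' rule and cyclicity. It also holds with $R$ replaced by
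$$R^\infty=(e^{-2i\theta}H_0-z)^{-1}.$$
The operator $R^\infty:L^2\to H^{2,0}$ is $O(1)$ for $z\in\Omega$.

## 3. Scaling outside a convex set

### 3.1. The contour

Fix $0<\eta<1$. Let $K'=K+\overline B(0,\eta)$, with nearest point projection $\Pi'$. This map is $1$-Lipschitz and is the gradient of the convex function $\frac12(|x|^2-\operatorname{dist}(x,K')^2)$. Its Jacobian is therefore almost everywhere symmetric, with spectrum in $[0,1]$. Put
$$P(x)=\psi(x/T)\,(\Pi'*\varrho)(x),\qquad\kappa_s(x)=P(x)+s(x-P(x)).$$
Here $\psi\in C_c^\infty(\mathbb R^d;[0,1])$ equals $1$ on the unit ball, $T\ge1/\eta$ is large, and $\varrho$ is an even nonnegative mollifier of radius less than $\eta/4$.

Since $0\in K'$, we have $P\in C_c^\infty(\mathbb R^d;K')$. Also $P(x)=x$ when $\operatorname{dist}(x,K)\le3\eta/4$, and
$$P'(x)=B(x)+O(1/T),\qquad B={}^tB,\quad0\le B\le1.\tag{7}$$
The parameter $s$ ranges over a thin connected complex neighbourhood $\mathcal O$ of the arc $e^{i[0,\theta]}$, within distance $1/T$ of that arc.

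We check that $V$ can be distorted by $\kappa_s$.

- If $\operatorname{dist}(x,K)\le3\eta/4$, then $\kappa_s(x)=x$, and we use the original coefficients.
- If $|x|\ge T$, then $\kappa_s(x)=sx+O(1)$ lies in $\Sigma$, together with a ball of radius $c|x|$ around it.
- Let $|x|\le T$ and $\operatorname{dist}(x,K)\ge\eta/2$, and let $s$ lie on the arc. Then $\Pi'(x)+s(x-\Pi'(x))=\Pi(x)+s'(x-\Pi(x))$ for some $s'$ in the segment $[1,s]$. These points form a compact subset of $\Gamma_K$. Hence $\kappa_s(x)\in\mathcal U$ for $s\in\mathcal O$, provided that, after choosing $T$, we take the mollifier narrow enough and $\mathcal O$ thin enough.

We denote distortion by $\kappa_s$ with a subscript $s$, and write $\flat$ for $s=e^{i\theta}$. The distortions $\flat$ and $\sharp$ coincide outside a compact set.

**Lemma 5.** *For $x\ne x'$ let $Z=\kappa_s(x)-\kappa_s(x')$ and $r_s=\sqrt{Z\cdot Z}$. For large $T$ the following hold, with constants independent of $\eta$ and $T$.*

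*(i) $C^{-1}|x-x'|\le|r_s|\le C|x-x'|$ and $\operatorname{dist}(\arg r_s,[0,\theta])\le C/T$. The matrix $\kappa_s'$ is invertible and $H_{0,s}$ is uniformly elliptic.*

*(ii) For $s=e^{i\theta}$ and $\lambda$ in a compact subset of $\{-\theta<\arg\lambda<\pi/2\}$,*
$$-\operatorname{Im}(\lambda r_s)\le|\operatorname{Im}\lambda|\,|P(x)-P(x')|+C/T-c(|x-x'|-C)_+.\tag{8}$$

*Proof.* (i) Averaging (7) along the segment from $x'$ to $x$ gives $Z=(\mathsf M+O(1/T))(x-x')$. Here $\mathsf M=B+e^{i\alpha}(1-B)$, with $0\le\alpha\le\theta$ and $B$ symmetric, $0\le B\le1$.

In a real orthonormal eigenbasis, $\mathsf Mu\cdot\mathsf Mu=\sum m_l^2u_l^2$, where each $m_l$ lies in the segment $[1,e^{i\alpha}]$. The numbers $m_l^2$ have modulus at least $1/2$ and lie in the convex sector $0\le\arg\le2\theta<\pi$. For real $u$, the sum therefore lies in that sector and has modulus at least $\frac12|u|^2\cos\theta$. This proves the claims about $r_s$. The same argument, applied pointwise to $\mathsf M^{-1}$, gives the ellipticity.

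(ii) Write $r_s=r'+sr''$ with $r',r''$ real. Every complex vector $Y$ satisfies
$$2\big(\operatorname{Im}\sqrt{Y\cdot Y}\big)^2=|Y\cdot Y|-\operatorname{Re}(Y\cdot Y)\le2|\operatorname{Im}Y|^2.$$
Taking $Y=\bar sZ$ gives
$$|r'|\le|P(x)-P(x')|\le\operatorname{diam}K+2.$$
By (i), we then have
$$|r''|\ge C^{-1}|x-x'|-\operatorname{diam}K-2,\qquad r''=\frac{\operatorname{Im}r_s}{\sin\theta}\ge-\frac CT|x-x'|.$$
For large $T$, these imply $r''\ge c|x-x'|$ when $|x-x'|$ exceeds a fixed constant, and $r''\ge-C/T$ otherwise. Finally,
$$-\operatorname{Im}(\lambda r_s)=-r'\operatorname{Im}\lambda-r''\operatorname{Im}(\lambda s),$$
and $c\le\operatorname{Im}(\lambda s)\le C$. ∎

### 3.2. The scaled free resolvent

For $\operatorname{Im}\lambda>0$ the kernel of $R$ is $G(\lambda,|x-x'|)$, where
$$G(\lambda,r)=G_d(\lambda,r)=\frac i{4h^2}\Big(\frac\lambda{2\pi hr}\Big)^{d/2-1}H^{(1)}_{d/2-1}(\lambda r/h).$$
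Suppose that $|\lambda|$ is bounded above and below and $|\arg(\lambda r)|\le\pi-c$. The standard estimates for Hankel functions at $0$ and at infinity [W] give
$$|G(\lambda,r)|\le Ch^{-d}(1+|r|^{1-d})\,e^{-\operatorname{Im}(\lambda r)/h}.\tag{9}$$

**Lemma 6.** *For $-2\theta<\arg z<\pi$, the operator $H_0^\flat-z:H^{2,0}\to L^2$ is invertible. Its inverse $R^\flat$ has kernel*
$$G(\lambda,r_s(x,x'))\det\kappa_s'(x'),\qquad s=e^{i\theta}.\tag{10}$$
*The same formula with $P=0$ gives $R^\infty$. For $\operatorname{Im}z>0$ and large $n$,*
$$t_j(V_n;z)=\operatorname{tr}\partial_z^k(V_n^\flat R^\flat)^j.\tag{11}$$

*Proof.* First let $s\in\mathcal O$ and let $\lambda$ be near $e^{i\pi/4}$. Lemma 5(i) gives $\operatorname{Im}(\lambda r_s)\ge c|x-x'|$. By (9) and Schur's test, the kernel in (10) defines a holomorphic family $R_s(\lambda)$ of bounded operators on $L^2$.

For real $s$ near $1$, $\kappa_s$ is a diffeomorphism of $\mathbb R^d$, and distortion is conjugation by $u\mapsto u\circ\kappa_s$. For these $s$,
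$$(H_{0,s}-z)R_s(\lambda)u=u=R_s(\lambda)(H_{0,s}-z)u,\qquad u\in C_c^\infty.$$
These identities extend, in the sense of distributions, to all $s\in\mathcal O$ by analytic continuation. For $s=e^{i\theta}$, (8) and (9) allow us to continue them in $\lambda$ to $-\theta<\arg\lambda<\pi/2$. By elliptic regularity, $R_s(\lambda)$ is the inverse of $H_{0,s}-z:H^{2,0}\to L^2$. The argument applies equally with $P=0$.

For $z$ near $i$, (S1) and (S2) show that $\operatorname{tr}\partial_z^k(V_{n,s}R_s)^j$ is holomorphic in $s\in\mathcal O$. It equals $t_j(V_n;z)$ for real $s$ near $1$, hence for all $s$. Continuation in $z$ gives (11). ∎

### 3.3. The polygon bound

Define holomorphic functions on $\Omega$ by
$$\mathcal B_n(z,h)=\sum_{j=1}^{p-1}\frac{(-1)^j}j\operatorname{tr}\partial_z^k\big[(V_n^\flat R^\flat)^j-(V_n^\flat R^\infty)^j\big].$$

**Proposition 7.** *There is $C$, independent of $\eta$, such that for all large $n$ and all $z\in\Omega$,*
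$$|\mathcal B_n(z,h)|\le C_\eta\exp\big((L|\operatorname{Im}\lambda|+C\eta)/h\big).$$

*Proof.* In this proof, powers of $1/h$ are absorbed into $C_\eta e^{\eta/h}$. Choose a smooth partition of unity $\sum_\nu\psi_\nu^2=1$, where $\nu$ runs over a lattice and $\psi_\nu=\psi_0(\cdot-\nu)$ is supported in $B(\nu,\eta)$. Let $\mathbf 1_\nu$ be the indicator function of $B(\nu,2\eta)$, and put
$$e_{\nu\nu'}=\langle\nu-\nu'\rangle^{-d-1}\exp\big((|\operatorname{Im}\lambda|\,|P(\nu)-P(\nu')|+C\eta)/h\big).$$

The map $P$ is $2$-Lipschitz and $1/T\le\eta$. Hence (8), (9) and Schur's test give $\|\mathbf 1_\nu R^\flat\psi_{\nu'}\|\le C_\eta e_{\nu\nu'}$ for $z$ in a neighbourhood of $\overline\Omega$. Cauchy's inequality on discs of radius $h$ gives the same bound for $(R^\flat)^{l+1}=\partial_z^lR^\flat/l!$, $l\le k$.

The function $u=(R^\flat)^{l+1}\psi_{\nu'}f$ solves the elliptic equation $(H_0^\flat-z)^{l+1}u=\psi_{\nu'}f$. The right side vanishes on $B(\nu,2\eta)$ unless $|\nu-\nu'|\le3\eta$, and in that case $e_{\nu\nu'}\ge c$. Interior elliptic estimates on $B(\nu,2\eta)$ therefore give, for each integer $m\ge0$ and uniformly in $n$,
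$$\|\psi_\nu V_n^\flat(R^\flat)^{l+1}\psi_{\nu'}\|_{H^{m,0}\to H^{m+2l,0}}\le C_\eta e_{\nu\nu'}.\tag{12}$$
The same estimate holds with $R^\infty$ in place of $R^\flat$.

By Leibniz' rule and cyclicity,
$$\operatorname{tr}\partial_z^k(V_n^\flat R^\flat)^j=k!\sum_{l_1+\dots+l_j=k}\ \sum_{\nu_1,\dots,\nu_j}\operatorname{tr}\prod_{i=1}^j\psi_{\nu_i}V_n^\flat(R^\flat)^{l_i+1}\psi_{\nu_{i+1}},\tag{13}$$
where $\nu_{j+1}=\nu_1$. The expansion is legitimate because $\sum\psi_\nu^2V_n^\flat$ converges in the Schwartz topology of the coefficients. There is an identical expansion for $R^\infty$.

Each product in (13) maps $L^2$ to functions in $H^{2k,0}$ supported in one ball of radius $\eta$. Moreover, the points $P(\nu_i)$ lie in $K'$. By (S1) and (12), the trace of the product is at most
$$C_\eta\,e^{(L_j(K')|\operatorname{Im}\lambda|+C\eta)/h}\prod_i\langle\nu_i-\nu_{i+1}\rangle^{-d-1}.$$

If none of the balls $B(\nu_i,2\eta)$ meets $\operatorname{supp}P$, then by (10) the terms for $R^\flat$ and $R^\infty$ are equal, and they cancel in $\mathcal B_n$. In each remaining term some $\nu_i$ lies in a fixed finite set. The products $\prod_i\langle\nu_i-\nu_{i+1}\rangle^{-d-1}$ are summable over those terms. Finally, $L_j(K')\le L+2p\eta$ for $j\le p-1$. ∎

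## 4. Reduction to the Born terms

**Proposition 8.** *For each contour of §3 and each small $h$, the sequence $\mathcal B_n$ converges locally uniformly in $\Omega$ to a function $\mathcal B$, and*
$$\partial_z^k\varphi_p=\mathcal B+O_{\rm hol}(h^{-d}).\tag{14}$$

*Proof.* For operators $A_i=e^{-2i\theta}H_0+Y_i$, $i=0,1$, and $W$, put
$$X(A_1,A_0,W)=(A_1-z)^{-1}-(A_0-z)^{-1}-\sum_{j=1}^{p-1}(-1)^jR^\infty(WR^\infty)^j.$$
The resolvent identity gives
$$\begin{aligned}X={}&(-1)^p(A_1-z)^{-1}(Y_1R^\infty)^p+(A_0-z)^{-1}Y_0R^\infty\\&+\sum_{j=1}^{p-1}(-1)^jR^\infty\big[(Y_1R^\infty)^j-(WR^\infty)^j\big].\end{aligned}\tag{15}$$
We apply this to
$$X_n=X(H_0^\sharp+V_n^\sharp,H_0^\sharp,V_n^\flat),\quad X_\infty=X(H_1^\sharp,H_0^\sharp,V^\flat),\quad\widehat X=X(H_1^\sharp+F_1,H_0^\sharp+F_0,V^\flat).$$

In all three cases, $Y_1$ and $W$ map $H^{m+2,m'}$ to $H^{m,m'+\rho'}$. The operators $Y_0$ and $Y_1-W$ gain arbitrarily much weight, because each is a compactly supported differential operator plus possibly a regularizing one. After telescoping the last sum, every term of $\partial_z^{k-1}X$ in (15) thus maps $L^2$ to $H^{2k,p\rho'}$. Since $2k>d$ and $p\rho'>d$, facts (S1) and (S2) give two conclusions.

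- For fixed $h$ and $z\in\Omega^+$, $\partial_z^{k-1}X_n\to\partial_z^{k-1}X_\infty$ in trace norm, since every factor converges in the relevant operator norm.
- $\operatorname{tr}\partial_z^{k-1}\widehat X=O_{\rm hol}(h^{-d})$, by the uniform resolvent bounds in (Q3).

Let $J_n$ be the right side of (4) with $V$ replaced by $V_n$. The second form in (4) shows in the same way that $J_n\to-\partial_z^k\log D_p$ in $\Omega^+$. The first form, together with (Q2), (6) and (11), gives
$$J_n=\operatorname{tr}\partial_z^{k-1}X_n-\mathcal B_n.$$
Thus $\mathcal B_n$ converges pointwise in $\Omega^+$. By Proposition 7 and Vitali's theorem, it converges locally uniformly in $\Omega$.

Applying (Q3) to $X_\infty-\widehat X$, we obtain in $\Omega^+$
$$-\partial_z^k\log D_p=\partial_z^{k-1}\sum_{w\in\operatorname{Res}(\Omega)}\frac1{w-z}-\mathcal B+O_{\rm hol}(h^{-d}).$$
Comparison with (1) proves (14) in $\Omega^+$, hence in $\Omega$. ∎

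The left side of (14) does not depend on the contour. Propositions 7 and 8 therefore give, for every $\eta>0$ and locally uniformly in $\Omega$,
$$|\partial_z^k\varphi_p|\le C_\eta\,e^{(L|\operatorname{Im}\lambda|+\eta)/h}.\tag{16}$$

## 5. The Born terms above the real axis

Put $M=d+2p+k$. Both $\|\hat v\|_{L^1}$ and $\sup|\zeta|^M|\hat v(\zeta)|$ are continuous seminorms on $S^{-\rho'}$. For the second, note that $\partial^\beta v\in L^1$ when $|\beta|\ge d$. For the first, decompose $v$ into pieces supported where $\langle x\rangle\sim2^q$. After rescaling, the $q$-th piece is $O(2^{-q\rho'})$ in $C_c^\infty$, and $\|\hat v\|_{L^1}$ is invariant under dilations of $v$.

Let $c_1=(E_1/2)^{1/2}$. For $A=\sum_{|\alpha|\le2}a_\alpha(hD)^\alpha$ put
$$\tau_A(h)=\max_\alpha\ \sup_{|\zeta|\ge c_1/(p^2h)}|\zeta|^M|\hat a_\alpha(\zeta)|.$$
Then $\tau_{V_n}(h)\to\tau_V(h)$ as $n\to\infty$, and $\tau_V(h)=O(h^\infty)$.

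In the Gevrey case, the local Gevrey bounds and Cauchy's estimates at infinity give $\|\partial^\beta v_\alpha\|_{L^1}\le C^{|\beta|+1}(\beta!)^\gamma$ for $|\beta|\ge d$. Optimizing in $\beta$ gives $\tau_V(h)\le C\exp(-ch^{-1/\gamma})$.

Let $\mathcal E$ be the finite dimensional space spanned by the functions $z^{d/2-q}$, $q=0,\dots,M+p+k$.

**Lemma 9.** *Let $1\le j<p$, and let the coefficients of $A$ be Schwartz functions lying in a fixed bounded subset of $S^{-\rho}$. For $E_1<|z|<E_2$ and $0<\arg z<2\pi$,*
$$t_j(A;z)=e(z)+f(z)+g(z),$$
*where:*

- *$e\in\mathcal E$;*
- *$f$ continues holomorphically to $-\pi<\arg z<2\pi$, $E_1<|z|<E_2$, on the logarithmic surface, and $|f|\le C$ there;*
- *$|g(z)|\le C\tau_A(h)\big(h/\operatorname{dist}(z,\mathbb R_+)\big)^{p+k}$.*

*The constant $C$ is uniform in $A$ and $h$. For $j=1$, $f=g=0$.*

No bound on $e$ is asserted. It contains the terms that may diverge in the long range limit.

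*Proof.* Compute the trace in Fourier variables $\xi_1,\dots,\xi_j$. Substitute $\xi_i=\xi/h+\sigma_i$, where $\sigma_0=\sigma_j=0$ and $\sigma=(\sigma_1,\dots,\sigma_{j-1})$. Then $t_j(A;z)$ is the sum over $\alpha_1,\dots,\alpha_j$ of
$$(2\pi)^{-jd}h^{-d}\int u(\sigma)\,\Theta(h\sigma,z)\,d\sigma,\tag{17}$$
where
$$u(\sigma)=\prod_{i=1}^j\hat a_{\alpha_i}(\sigma_{i-1}-\sigma_i),\qquad\Theta(\sigma,z)=\int\partial_z^k\prod_{i=1}^j\frac{(\xi+\sigma_i)^{\alpha_i}}{|\xi+\sigma_i|^2-z}\,d\xi.$$
For $j=1$ there is no $\sigma$-integration.

Feynman's formula on the simplex $\Delta=\{t_i\ge0,\ \sum t_i=1\}$ gives
$$\partial_z^k\prod_i(|\xi+\sigma_i|^2-z)^{-1}=(j+k-1)!\int_\Delta\Big(\Big|\xi+\sum t_i\sigma_i\Big|^2+Q-z\Big)^{-j-k}dt,$$
where $Q=\sum t_i|\sigma_i|^2-|\sum t_i\sigma_i|^2\in[0,|\sigma|^2]$. Translate $\xi$ and integrate each monomial; the integrals converge because $2k>d$. We obtain
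$$\Theta(\sigma,z)=\sum_{l=0}^j\int_\Delta q_l(t,\sigma)\,(Q-z)^{d/2+l-j-k}dt,\tag{18}$$
with polynomials $q_l$ of degree at most $2j$ in $\sigma$. This proves the lemma for $j=1$.

For $|\sigma|\le c_1$ we have $|Q/z|\le1/2$, and we write $(Q-z)^\mu=e^{-i\pi\mu}z^\mu(1-Q/z)^\mu$. For these $\sigma$, the function $\Theta$ therefore continues to the stated part of the logarithmic surface, with all $\sigma$-derivatives bounded. Its Taylor polynomial $\Theta^0$ of degree $M-1$ at $\sigma=0$ has coefficients in $\mathcal E$, and
$$|\Theta-\Theta^0|\le C|\sigma|^M\qquad(|\sigma|\le c_1,\ -\pi<\arg z<2\pi).$$
All exponents in (18) lie in $[-p-k,0)$, and $M\ge2j$. Hence also
$$|\Theta-\Theta^0|\le C|\sigma|^M\operatorname{dist}(z,\mathbb R_+)^{-p-k}\qquad(|\sigma|>c_1,\ 0<\arg z<2\pi).$$

In (17), let $e$ be the contribution of $\Theta^0$. Let $f$ and $g$ be the contributions of $\Theta-\Theta^0$ from $|h\sigma|\le c_1$ and $|h\sigma|>c_1$ respectively. Since $M-d\ge p+k$, it remains to show that
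$$\int|\sigma|^M|u|\,d\sigma\le C,\qquad\int_{|\sigma|>c_1/h}|\sigma|^M|u|\,d\sigma\le C\tau_A(h).$$
Put $\zeta_i=\sigma_{i-1}-\sigma_i$. On the region where $|\zeta_i|$ is the largest of the $|\zeta_l|$, we have $|\sigma|\le p^2|\zeta_i|$. There we bound $|\zeta_i|^M|\hat a_{\alpha_i}(\zeta_i)|$ by its supremum, use the other $\zeta_l$ as coordinates, and apply $\|\hat a_{\alpha_l}\|_{L^1}\le C$. This proves both inequalities. ∎

**Proposition 10.** *We have $\partial_z^k\varphi_p=a_*+b_*$, where $a_*=O_{\rm hol}(h^{-d})$, $b_*$ is holomorphic in $\Omega$, and*
$$|b_*(z,h)|\le C\tau_V(h)\qquad(z\in\Omega,\ \operatorname{Im}\lambda\ge h).\tag{19}$$
*If $p\le2$, then $b_*=0$.*

*Proof.* Fix one contour from §3. By (11), in $\Omega^+$,
$$\mathcal B_n=\sum_{j=1}^{p-1}\frac{(-1)^j}j\Big[t_j(V_n;z)-e^{2i\theta(j+k)}t_j(V_n^\flat;e^{2i\theta}z)\Big].$$
Apply Lemma 9 to both terms. For $z\in\Omega$, the point $e^{2i\theta}z$ stays in a compact subset of $\{0<\arg<2\pi\}$. So the second term is an element of $\mathcal E$ plus a holomorphic function uniformly bounded on $\Omega$. For the first term, note that $\operatorname{Im}\lambda\ge h$ implies $\operatorname{dist}(z,\mathbb R_+)\ge ch$. Hence
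$$\mathcal B_n=e_n+f_n+g_n,$$
where $e_n\in\mathcal E$, the function $f_n$ is holomorphic on $\Omega$ with $|f_n|\le C$, and $|g_n|\le C\tau_{V_n}(h)$ for $\operatorname{Im}\lambda\ge h$.

Fix a closed disc in $\Omega^+$. For each small $h$, the sequence $e_n$ is bounded on this disc, because $\mathcal B_n$ converges. By finite dimensionality and Montel's theorem, along a subsequence $e_n\to e\in\mathcal E$ and $f_n\to f$, with $|f|\le C$. Then $b_*=\mathcal B-e-f$ satisfies (19), and it vanishes if $p\le2$.

Choose finitely many points of the disc, independent of $h$, at which evaluation is injective on $\mathcal E$. At these points $\mathcal B=O(h^{-d})$ by (5) and (14), while $f$ and $b_*$ are $O(1)$. So the coefficients of $e$ are $O(h^{-d})$. By (14), $a_*=\partial_z^k\varphi_p-b_*$ is $O_{\rm hol}(h^{-d})$. ∎

## 6. Proofs of the upper bounds

**Proof of Theorem 1.** Let $W\subset\Omega$ be compact. Choose $r>0$ such that the closed $2r$-neighbourhood of $\sqrt W$ lies in $\sqrt\Omega$, and set $\eta=r\delta/4$.

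Let $\varepsilon(h)=h^N$. In the Gevrey case, let instead $\varepsilon(h)=\exp(-ch^{-1/\gamma})$ with $c\le\eta$ small. In both cases, for small $h$,
$$\tau_V(h)\le C\varepsilon(h),\qquad\varepsilon(h)\ge e^{-\eta/h}.$$
Put $F(\lambda)=b_*(\lambda^2,h)e^{-iL\lambda/h}$. By (16) and Proposition 10, in the $2r$-neighbourhood of $\sqrt W$ we have
$$|F|\le C\varepsilon(h)e^{2\eta/h}\quad(\operatorname{Im}\lambda\le h),\qquad|F|\le C\varepsilon(h)\quad(\operatorname{Im}\lambda=h).\tag{20}$$

Let $\lambda\in\sqrt W$ and $t=h-\operatorname{Im}\lambda>0$. If $t<r$, consider the lower half-disc with centre $\lambda+it$ and radius $r$. Its circular arc has harmonic measure $\frac4\pi\arctan(t/r)\le2t/r$ at $\lambda$. The two constants theorem gives
$$|F(\lambda)|\le C\varepsilon(h)e^{4\eta t/(rh)}=C\varepsilon(h)e^{\delta t/h}.$$
If $t\ge r$, the same bound follows directly from (20). Since $t\le h+y(z)$, this and (19) yield
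$$|b_*(z,h)|\le C\varepsilon(h)\,e^{(L+\delta)y(z)/h},\qquad z\in W.\tag{21}$$

Fix $z_0\in\Omega^+$ and define
$$b(z,h)=\int_{z_0}^z\frac{(z-z')^{k-2}}{(k-2)!}\,b_*(z',h)\,dz',\qquad a=\partial_z\varphi_p-b.$$
Integrate first radially and then along a circle centred at $0$. Along this path $y(z')\le y(z)$. For $z$ in a compact subset of $\Omega$, the paths stay in a compact subset. So (21) gives the bound on $b$.

Finally, $\partial_z^{k-1}a=a_*$, and the lower order derivatives of $a$ at $z_0$ are $O(h^{-d})$ by (5). Hence $a=O_{\rm hol}(h^{-d})$. ∎

**Proof of Corollary 2.** On $\Omega$ we have $y(z)\le C\max(0,-\operatorname{Im}z)$. So (a) follows from (2) with $N$ large, or from its Gevrey version.

By [BB, Corollary 1.4], the formula in (b) holds with the exact remainder $-\pi^{-1}\operatorname{Im}\partial_z\varphi_p(E,h)$. Apply Cauchy's inequalities to $a$ on discs of fixed radius, and to $b$ on discs of radius $h$. This proves (b).

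In (c), the function $b$ contributes the last error term, and each real resonance contributes $\chi(w)f(w)$. The rest of $\xi_p'$ is the restriction to $\mathbb R$ of
$$F(z)=\frac1{2\pi i}\Big[\sum_{w\in\operatorname{Res}(\Omega)\setminus\mathbb R}\Big(\frac1{z-\bar w}-\frac1{z-w}\Big)-a(z)+\overline{a(\bar z)}\Big].$$
The Cauchy–Pompeiu formula in the lower half-plane gives
$$\Big|\int_{\mathbb R}\chi fF\,dE-\sum_{w\notin\mathbb R}\chi(w)f(w)\Big|\le2\int_{\operatorname{Im}z<0}|\bar\partial\chi|\,|f|\,|F|.$$
Since $|z-w|^{-1}$ is locally integrable in the plane, uniformly in $w$, we have $\|F\|_{L^1(\operatorname{supp}\chi)}=O(h^{-d})$. This proves (c). ∎

## 7. Proofs of the lower bounds

**Proof of Theorem 3.** Let $S=\operatorname{supp}V$. By compactness, for every $\eta>0$,
$$m_V(h)\ge e^{-\eta/h}\min_{x'\in S}\int_{B(x',\eta)}V=c_\eta e^{-\eta/h},\qquad c_\eta>0.\tag{22}$$
Since $\partial_z\varphi_1=O_{\rm hol}(h^{-d})$, it suffices to bound $\Psi=\partial_z(\varphi_p-\varphi_1)$ from below. We regard $\Psi$ as a function of $\lambda$, with $\partial_z=(2\lambda)^{-1}\partial_\lambda$. By (4) and (6), in $\Omega^+$,
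$$\partial_z^{k-1}\Psi=\sum_{j=1}^{p-1}\frac{(-1)^j}jt_j(V;z)=\sum_{j=1}^{p-1}\frac1j\int\prod_{i=1}^jV(x_i)\ \partial_z^k\prod_{i=1}^j\big(-G(\lambda,r_i)\big)\,dx,\tag{23}$$
where $r_i=|x_i-x_{i+1}|$. For $j=1$, $\partial_z^kG(\lambda,0)$ means the limit as $r\to0$. The integral representation is justified in Step 1.

*Step 1: continuation and an upper bound.* Let $\Lambda=\{\lambda\ne0:-\pi<\arg\lambda<\pi/2\}$. The identity $(w^qH_q^{(1)})'=w^qH_{q-1}^{(1)}$ gives $\partial_zG_d=(4\pi h^2)^{-1}G_{d-2}$, where $G_m$ is defined by the same formula for every integer $m$. Hence, locally uniformly in $\Lambda$ and for $0<r\le\operatorname{diam}S$,
$$|\partial_z^lG(\lambda,r)|\le Ch^{-C}r^{1-d}e^{r(\operatorname{Im}\lambda)_-/h},\tag{24}$$
where $t_-=\max(0,-t)$. If $l\ge d$, then $\partial_z^lG$ is continuous at $r=0$ and the factor $r^{1-d}$ can be omitted.

Since $k\ge jd$, each term of the Leibniz expansion in (23) has a factor differentiated at least $d$ times. That factor is continuous, and the other $j-1$ factors are integrable in the corresponding differences $x_i-x_{i+1}$. The trace class operators in question therefore have continuous kernels, which justifies (23).

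The same bounds show that (23) continues holomorphically to $\Lambda$, where it is locally $O(h^{-C}e^{L(\operatorname{Im}\lambda)_-/h})$. Integrate $k-1$ times from a fixed point of $\sqrt{\Omega^+}$, first vertically and then horizontally, and use (5). We find that $\Psi$ continues to $\Lambda$ and that, locally uniformly,
$$|\Psi(\lambda)|\le Ch^{-C}e^{L(\operatorname{Im}\lambda)_-/h}.\tag{25}$$

*Step 2: almost maximal polygons.* Suppose $d\ge2$, and let $D=\operatorname{diam}S$. We claim that $L_j(S)$ is strictly increasing for $j\ge1$. First,
$$L_{2m-1}\le(2m-1)D<2mD=L_{2m}.$$
Next, $S$ has nonempty interior, so it contains a point off a given diameter. Inserting that point into the polygon which runs $2m$ times along the diameter shows that $L_{2m+1}>L_{2m}$.

Put $\epsilon=(L-L_{p-2}(S))/3>0$. A polygon in (23) with $\ell>L-\epsilon$ must have $j=p-1$ vertices. Deleting an endpoint of its $i$-th side shortens it by at most $2r_i$, so all its sides satisfy $r_i>\epsilon$.

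If $d=1$, put $\epsilon=L/2$.

*Step 3: a lower bound on the imaginary axis.* Let $\mu=y_0+2$. For $\lambda$ near $-i\mu$ and $\epsilon\le r\le\operatorname{diam}S$, Hankel's asymptotic formula gives
$$-G(\lambda,r)=c(\lambda)h^{-(d+1)/2}r^{(1-d)/2}e^{i\lambda r/h}(1+O(h)).$$
Here $c(\lambda)$ is holomorphic and nonzero, and the error is holomorphic in $\lambda$. For $d=1$ the formula is exact for all $r\ge0$, with $c(\lambda)=-i/(2\lambda)$; in particular $c(-i\mu)>0$.

At $\lambda=-i\mu$, on the region $\ell>L-\epsilon$, it follows that
$$\partial_z^k\prod_i(-G(\lambda,r_i))=c(-i\mu)^jh^{-j(d+1)/2}\Big(\prod_ir_i^{(1-d)/2}\Big)\Big(\frac{-\ell}{2\mu h}\Big)^ke^{\mu\ell/h}(1+O(h)).$$
All these leading terms have the same argument. For $d\ge2$ this is because only $j=p-1$ occurs, and for $d=1$ it is because $c(-i\mu)>0$. Since $V\ge0$, they cannot cancel. Estimating the region $\ell\le L-\epsilon$ by (24), we obtain
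$$|\partial_z^{k-1}\Psi(-i\mu)|\ge c\int\prod_{i=1}^{p-1}V(x_i)\,e^{\mu\ell(x)/h}dx-Ch^{-C}e^{\mu(L-\epsilon)/h}.$$

Let $x_1^*,\dots,x_{p-1}^*\in S$ be the vertices of a polygon of perimeter $L$. Then $\ell(x)\ge L-2\sum|x_i-x_i^*|$. By Jensen's inequality, the integral is at least $c\,m_V(h)^{2\mu(p-1)}e^{\mu L/h}$. By (22) this dominates the error term.

Cauchy's inequality on a disc of radius $h$ now gives a point $\lambda_h=-i\mu+O(h)$ with
$$|\Psi(\lambda_h)|\ge(h\,m_V(h))^Ce^{\mu L/h}.\tag{26}$$

*Step 4: propagation to the segment.* Let $U$ be the interior of the convex hull of $I$ and the rectangle
$$\{|\operatorname{Re}\lambda|\le1,\ -y_0-3\le\operatorname{Im}\lambda\le-1\}.$$
The sets $\overline U-iy$, $0\le y\le y_0$, lie in one compact subset of $\Lambda\cap\{\operatorname{Im}\lambda\le0\}$. By (25), for a suitable $C_1$ and small $h$, the function
$$F(\lambda)=h^{C_1}\Psi(\lambda)e^{-iL\lambda/h}$$
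satisfies $|F|\le1$ on all of them.

The points $\lambda_h+iy$ stay in a compact subset of $U$. So the side $I-iy$ of $U-iy$ has harmonic measure at least some fixed $\omega_0>0$ at $\lambda_h$. The two constants theorem and (26) give
$$\max_{I-iy}|F|\ge|F(\lambda_h)|^{1/\omega_0}\ge(h\,m_V(h))^C.$$
This proves (3). ∎

**Proof of Corollary 4.** (a) The upper bound is Theorem 1, with $K$ the convex hull of $\operatorname{supp}V$. The lower bound follows from (3) and (22). Every compact convex set with nonempty interior is the support of some smooth $V\ge0$, which gives the optimality statement.

For (b) and (c), take $V(x)=f(1-|x|^2)$, where $f$ is smooth and nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $|x'|\le1$ and $0<t<1/2$, the ball $B((1-2t)x',t)$ lies in $\{|x|\le1-t\}$ and within distance $3t$ of $x'$. Hence
$$m_V(h)\ge c\,t^df(t)\,e^{-3t/h}.\tag{27}$$

(b) Choose $h_m<2^{-m}$ with $y_{h_m}\ge m^2h_m\log(1/h_m)$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
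$$f(t)=\sum_{m\ge1}h_m^m\,\psi(t/h_m).$$
The series converges with all derivatives, and $f(h_m)\ge h_m^m$. By (27), $m_V(h_m)\ge ch_m^{m+d}$. Then (3) gives
$$\mathcal M(y_{h_m},h_m)\ge h_m^{C'm-Lm^2}-Ch_m^{-d},$$
which exceeds every fixed power of $1/h_m$ for large $m$.

(c) Take $f(t)=\exp(-t^{-1/(\gamma-1)})$ for $t>0$, the standard flat function of Gevrey order $\gamma$. With $t=h^{1-1/\gamma}$, (27) gives $m_V(h)\ge\exp(-Ch^{-1/\gamma})$. Now apply (3) with $y=C_0h^{1-1/\gamma}$ and $C_0$ large. ∎

## References

[B] J.-M. Bouclet, *Spectral distributions for long range perturbations*, J. Funct. Anal. 212 (2004), 431–471.

[BB] J.-M. Bouclet, V. Bruneau, *Semiclassical resonances of Schrödinger operators as zeroes of regularized determinants*, arXiv:0709.2060. Statement numbers refer to the arXiv version.

[BMR] J.-F. Bony, L. Michel, T. Ramond, *Applications of resonance theory without analyticity assumption*, arXiv:1912.02091.

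[BP] V. Bruneau, V. Petkov, *Meromorphic continuation of the spectral shift function*, Duke Math. J. 116 (2003), 389–430.

[C] T. Cunningham, *Distribution of zeros of holomorphic functions and resonances in logarithmic regions for Schrödinger operators on Euclidean space*, arXiv:2608.23306.

[DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, American Mathematical Society, 2019.

[K] L. S. Koplienko, *Trace formula for non trace class perturbations*, Siberian Math. J. 25 (1984), 735–743.

[NP] S. Nakamura, A. Pushnitski, *The spectrum of the scattering matrix near resonant energies in the semiclassical limit*, arXiv:1202.4702.

[S] J. Sjöstrand, *Resonances for bottles and trace formulae*, Math. Nachr. 221 (2001), 95–149.

[Sm] H. F. Smith, *On the trace of the wave group and regularity of potentials*, arXiv:2104.00833.

[SZ] J. Sjöstrand, M. Zworski, *The complex scaling method for scattering by strictly convex obstacles*, Ark. Mat. 33 (1995), 135–172.

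[TZ] S.-H. Tang, M. Zworski, *From quasimodes to resonances*, Math. Res. Lett. 5 (1998), 261–272.

[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, Cambridge University Press, 1966.
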